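\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\ZM}{\mathbb Z}\newcommand{\RM}{\mathbb R}
\newcommand{\EM}{\mathbb E}\newcommand{\PM}{\mathbb P}
\newcommand{\Ee}{\mathcal E}\newcommand{\Gg}{\mathcal G}
\newcommand{\Nn}{\mathcal N}\newcommand{\Tt}{\mathcal T}
\newcommand{\DG}{\mathfrak D}\newcommand{\LG}{\mathfrak L}
\newcommand{\RG}{\mathfrak R}\newcommand{\SG}{\mathfrak S}
\newcommand{\TR}{\operatorname{Tr}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dG}{\mathrm d\Gamma}\newcommand{\HS}{\mathrm{HS}}
\newcommand{\hb}{h_{\rm b}}\newcommand{\rb}{\rho_{\rm b}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title[Accuracy of the quantum Hall effect]{Accuracy of the quantum Hall effect in a dissipative electron gas at low temperature}
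\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A disordered two-dimensional electron gas in a magnetic field is coupled to a thermal bath through a many-body Lindblad operator which conserves the charge and satisfies detailed balance. The sample contains an impurity band of arbitrarily small positive density, and the chemical potential lies in a mobility gap. It is proved that, at any fixed strength of the dissipation, the DC conductivity tensor differs from its quantized value by at most $C\exp(-c\beta^{1/3})$ at large inverse temperature $\beta$. Thus the error on a Hall plateau is bounded by Mott's law of variable range hopping.
\end{abstract}

\maketitle

\noindent{\footnotesize{\em \dots\ a consequence of gauge invariance and the existence of a mobility gap.} (R.~B.~Laughlin \cite{La})}

\section{Introduction}

\noindent The subject of this article is the size of the error in the integer quantum Hall effect. At zero temperature and without dissipation, the Hall conductivity of a disordered electron gas is an integer multiple $n$ of the conductance quantum whenever the Fermi level lies in a mobility gap. Measurements, however, are made at positive temperature, on electrons which keep exchanging energy with phonons. The phonons let the electrons leave their localized states, so that the argument for quantization no longer applies. Yet the observed error is below $10^{-8}$. We study this situation in the many-body model of Subsection~\ref{ss-model}. The main result, Theorem~\ref{th-main}, states that
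\begin{equation}\label{eq-intro}
\limsup_{\eta\downarrow0}\ \limsup_{L\to\infty}\
\EM\,\big|\sigma_{ij}(L,\eta)-\sigma^0_{ij}\big|
\le C\Big(\Gamma_0\,e^{-c\beta^{1/3}}+\Gamma_0^{-1}e^{-\beta\Delta/3}\Big).
\end{equation}
Here $\sigma(L,\eta)$ is the conductivity of a sample of size $L$ in a field switched on at rate $\eta$, and $\sigma^0$ is the quantized tensor, with $\sigma^0_{11}=\sigma^0_{22}=0$ and $\sigma^0_{12}=-\sigma^0_{21}=n/2\pi$. The number $\Delta$ measures the width of the mobility gap. The collision rate $\Gamma_0$ is arbitrary and is not sent to zero.

\medskip

\noindent The question goes back to Bellissard, van Elst and Schulz-Baldes \cite{BES}. They estimated the error in the relaxation time approximation, found about $10^{-4}$, and pointed out that this estimate ignores Mott's variable range hopping \cite{Mo}, the relevance of which to the plateaus had been advocated in \cite{PS}. Androulakis, Bellissard and Sadel \cite{ABS} took this discrepancy as a motivation for building a second quantized Lindblad model of hopping in an impurity band. They proved that it is well defined and that it returns to equilibrium. Their model has no coherent motion between sites, hence no Hall current, and its conductivity was left for later work.

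The rigorous results known to us treat the two sides of the problem separately. For isolated systems at zero temperature, quantization is proved in a mobility gap \cite{ASS,BES,AG}, where the Kubo formula has been justified \cite{BGKS,DEF}, and for gapped interacting systems \cite{HM,GMP}. For open systems, there is a geometric theory of adiabatic response \cite{AFG,ABFJ}, and there are Kubo formulas for kinetic models which reduce to one particle \cite{SB,Ya}. On the other side, Mott's law has been established for the classical resistor network and the associated random walk, first as a pair of bounds \cite{FSS,FM} and then with its constant \cite{Fa,FH}. These classical models contain no extended states and no Chern number. We know of no earlier bound of Mott type on the error of the Hall conductivity.

\medskip

\noindent The proof has three parts. In Section~\ref{s-coh} the position operators are replaced by {\em guiding centers}, which are almost conserved inside the mobility gap and whose commutator is the Chern number. The idea comes from the theory of the Landau problem \cite{KMH}, and time averages were used in a mobility gap in \cite{EGS}. In Section~\ref{s-diss} it is shown that the dissipation moves the guiding centers only at Mott's rate. For this purpose they are made constant on percolation clusters, following \cite{AHL,FM}. Section~\ref{s-relax} deals with the thermally activated carriers. They are rare, but as $\eta\downarrow0$ their contribution is multiplied by a relaxation time, and a charge conserving dynamics has no spectral gap to bound this time. What is needed is a quantum, low temperature counterpart of the $H_{-1}$ estimates for non-gradient lattice gases \cite{FMa,Qu}. It is obtained from an exact algebraic recursion, in which the carriers are captured one after the other by impurities.

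\medskip

\noindent The scope of the result is the following. As in \cite{ABS}, the Markov dynamics is postulated rather than derived from a Hamiltonian, and Coulomb interactions are absent. The impurity band may be arbitrarily dilute, but our proof needs it. Finally, (\ref{eq-intro}) is an upper bound: we prove neither a matching lower bound nor the existence of the limits.

\section{Physics of the quantum Hall plateau}

\subsection{Orders of Magnitude}

This subsection is heuristic and is not used in the proofs. Three kinds of states take part in the transport. The filled states below the mobility gap carry the Hall current. The extended states at a distance of order $\Delta$ from the Fermi level contain electrons or holes with a density $e^{-\beta\Delta}$, and contribute this density times a relaxation time of order $\Gamma_0^{-1}$. Last come the localized states near the Fermi level. Those within an energy $\varepsilon$ of it are a distance $\varepsilon^{-1/2}$ apart, so that hops between them occur at a rate $\Gamma_0\exp(-\beta\varepsilon-\varepsilon^{-1/2}/r)$, where $r$ is the range of a hop. The best compromise is a hopping length $\ell\sim\beta^{1/3}$, with $\varepsilon\sim\ell/\beta$.

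These estimates account for the two terms in (\ref{eq-intro}). They take for granted that collisions do not affect the current of the filled states, and that the three mechanisms do not interfere. Neither point is obvious when $\Gamma_0$ is not small.

\subsection{Description of the Model}\label{ss-model}

We set $\hbar=1$, give the carriers unit charge and take the chemical potential to be $0$. Distances on $\ZM^2$ are measured in the maximum norm.

Each site of $\ZM^2$ carries a {\em band orbital}. The band Hamiltonian is $\hb=h_0+V$. Here $h_0$ is self-adjoint, has finite range and commutes with the magnetic translations of a uniform field, while the $V(x)$ are i.i.d.\ with a bounded, compactly supported density. In addition, each site carries an {\em impurity orbital}, independently and with probability $p\in(0,1]$. As in \cite{ABS}, the impurity Hamiltonian $h_{\rm imp}$ is diagonal. Its entries $\epsilon_\alpha$ are i.i.d.\ and uniform on a compact interval containing $0$ in its interior. All these variables are independent. The one-particle Hamiltonian is $h=\hb\oplus h_{\rm imp}$.

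Orbitals of either kind are denoted by $u,v$, their basis vectors by $\delta_u,\delta_v$, and the distance between their sites by $|u-v|$. Quantities attached to an absent orbital are zero. The position operator is $q=(q_1,q_2)$. The mobility gap is expressed by the usual bound on the eigenfunction correlator: there is $\Delta>0$ such that
\begin{equation}\label{eq-loc}
\Theta(u,v):=\sup_{|\psi|\le 1_{[-2\Delta,2\Delta]}}|\psi(h)(u,v)|
\quad\text{satisfies}\quad
\EM\,\Theta(u,v)\le Ce^{-c|u-v|}.
\end{equation}
The supremum is over Borel functions. This is a condition on $\hb$ alone, and it follows from the fractional moment bound \cite{Ai,AG,AW}. Nothing is assumed outside $[-2\Delta,2\Delta]$.

Let $P_E=1_{(-\infty,E]}(h)$, and let $\Tt(A)=\EM\sum_{u\text{ at }0}A(u,u)$ be the trace per unit area. It is known \cite{BES,AG} that under (\ref{eq-loc}) the Chern number
\begin{equation}\label{eq-chern}
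n=2\pi i\,\Tt\big(P_E\big[[q_1,P_E],[q_2,P_E]\big]\big)
\end{equation}
is an integer which does not depend on $E\in[-\Delta,\Delta]$. An example with $n\ne0$ is the Harper operator with weak disorder and the Fermi level in a suitable gap of $h_0$. Note that $h$ always has spectrum at the Fermi level.

\medskip

\noindent The sample is the box $\Lambda=\{|x|\le L\}$, and $h$ is restricted to it with open boundary conditions. On the fermionic Fock space let $\dG(k)=\sum k(u,v)a_u^*a_v$, and put
\[
H=\dG(h),\qquad Q_i=\dG(q_i),\qquad \rho=e^{-\beta H}/\TR e^{-\beta H}.
\]
We write $A(t)=e^{itH}Ae^{-itH}$ and $\dot A=i[H,A]$, and use the same notation for one-particle operators. Observables are equipped with the KMS inner product
\[
\langle A,A'\rangle=\TR\big(\rho^{1/2}A^*\rho^{1/2}A'\big),\qquad
\|A\|_\rho^2=\langle A,A\rangle .
\]

The bath makes electrons jump from $u$ to $v$ with weights $\Gamma_{uv}=\Gamma_{vu}\ge0$. We fix $r>0$ and $\Gamma_0>0$ and assume that
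\[
\Gamma_{uv}\le\Gamma_0\,e^{-|u-v|/r},\quad\text{with equality if $u$ or $v$ is an impurity orbital.}
\]
Since $a_v^*a_u$ does not in general have a definite energy, it has to be filtered in order to get detailed balance. Let
\[
\gamma(t)=\frac1{\beta\cosh(2\pi t/\beta)},\qquad
\hat\gamma(\nu)=\int\gamma(t)e^{i\nu t}dt=\frac1{2\cosh(\beta\nu/4)},
\]
and $B_{uv}=\int\gamma(t)\,(a_v^*a_u)(t)\,dt$. The dissipation operator $\DG\ge0$ is defined by its Dirichlet form
\begin{equation}\label{eq-form}
\Ee(A)=\langle A,\DG A\rangle=\sum_{u,v}\Gamma_{uv}\int\gamma(t)\,\big\|[B_{uv}(t),A]\big\|_\rho^2\,dt ,
\end{equation}
and observables evolve with the generator $\LG A=\dot A-\DG A$. Forms of this type are due to Park \cite{Pa}. The corresponding Lindblad operators have recently been developed in \cite{CKG,DLL,CR}.

\begin{rem}
By Proposition~\ref{pr-lind}, the rate of a jump between two impurities is $\Gamma_{\alpha\alpha'}(1+e^{\beta(\epsilon_{\alpha'}-\epsilon_\alpha)/2})^{-2}$. This is the rate of \cite{ABS}, up to normalization and a symmetric factor between $1/4$ and $1$, as allowed in \cite[Remark 2.1]{ABS}. The external particle reservoir of \cite{ABS} is replaced here by the band, so that the charge is conserved.
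\end{rem}

\noindent In an electric field $F\in\RM^2$, the operators $\rho_F$ and $\LG_F$ are obtained by replacing $H$ by $H-F\cdot Q$ everywhere. In particular, the jump rates take the electrostatic energy into account. The field $e^{\eta t}F$ is switched on from equilibrium, so that the state solves $d\varrho/dt=\LG^*_{e^{\eta t}F}\,\varrho$ with $\varrho(-\infty)=\rho$. Here $\LG^*$ is the dual of $\LG$ for the trace. The current is the time derivative of the dipole moment, and the conductivity is
\begin{equation}\label{eq-sigma}
\sigma_{ij}(L,\eta)=\frac1{|\Lambda|}\,\frac{\partial}{\partial F_j}\,\frac d{dt}\TR\big(\varrho(t)Q_i\big)\Big|_{t=0,\;F=0}.
\end{equation}

From now on $\beta\ge\beta_0$ is large. The positive constants $\beta_0,c,C$ may change from line to line. They depend only on $h_0$, the law of the disorder, $r$ and the constants in (\ref{eq-loc}), and never on $\beta,\Gamma_0,\eta$ or $L$.

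\section{The Coherent Evolution}\label{s-coh}

\noindent This section concerns one-particle operators, mostly in infinite volume. We use the functions
\[
f(E)=\frac1{1+e^{\beta E}},\qquad w(E)=\sqrt{f(E)(1-f(E))}\le e^{-\beta|E|/2},
\]
and write $f,w$ also for $f(h),w(h)$. For covariant operators, $\|A\|_2^2=\Tt(A^*A)$.

\subsection{Observables}

By Duhamel's formula, a $K$-fold commutator of $e^{ith}$ with position operators has norm $O((1+|t|)^K)$. Hence, for every $K$ and every smooth $\psi$,
\begin{equation}\label{eq-decay}
|e^{ith}(u,v)|\le\frac{C_K(1+|t|)^K}{(1+|u-v|)^K},\qquad
|\psi(h)(u,v)|\le\frac{C_K\|\psi\|_{C^{K+2}}}{(1+|u-v|)^K}.
\end{equation}
The norm of $\psi$ is taken on a fixed interval containing all the spectra in its interior. These bounds are deterministic and hold in every box as well.

Call an operator {\em regular} if it is built in finitely many steps from smooth functions of $h$ and uniformly bounded covariant multiplication operators, using sums, products, commutators with $q_j$, and integrals of $A(s)$ over bounded intervals. The same recipe applied in the box gives an operator $A_\Lambda$.

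\begin{lemma}\label{le-limit}
If $A$ is regular, then $\|A_\Lambda\|$ is bounded uniformly in $\Lambda$ and in the disorder, and $|\Lambda|^{-1}\tr A_\Lambda\to\Tt(A)$ in $L^1(\PM)$.
\end{lemma}

\pf The vector $(e^{ith_\Lambda}-e^{ith})\delta_u$ is a time integral of boundary terms. By (\ref{eq-decay}) it tends to zero, uniformly in the disorder, as the distance from $u$ to $\Lambda^c$ grows. This property and the uniform rapid decay of the kernels pass to smooth functions of $h$, and together they are preserved by the listed operations. Thus $\tr A_\Lambda=\sum_{u\text{ in }\Lambda}A(u,u)+o(|\Lambda|)$, and the ergodic theorem applies.
\epf

\subsection{Resonant Clusters}

Let $\ell=\lfloor(\kappa\beta)^{1/3}\rfloor$, where the constant $\kappa$ is fixed below. Tile $\ZM^2$ by squares $b$ of side $\ell$, with a uniformly distributed origin. This origin is added to the disorder, which remains stationary and ergodic. Let $b^+$ be the concentric square of side $3\ell$. Call $b$ {\em resonant} if the restriction $h_{b^+}$ has spectrum in $[-2\ell/\beta,2\ell/\beta]$. Wegner's estimate \cite{AW} bounds the expected number of eigenvalues of $h_{b^+}$ in an interval $J$ by $C|J||b^+|$. Hence
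\[
\PM(b\text{ is resonant})\le C\ell^3/\beta\le C\kappa .
\]

A {\em cluster} is a connected component of the union of the $b^+$ with $b$ resonant. If $u$ lies in a cluster of diameter at most $\ell^2$, let $\zeta(u)$ be the lexicographically first site of this cluster. Otherwise let $\zeta(u)$ be the site of $u$. Then $\zeta-q$ is a covariant multiplication operator bounded by $\ell^2$. The next lemma says that $\zeta$ varies only where there is almost no state near the Fermi level.

\begin{lemma}\label{le-cluster}
Let $M(u,v)=|\zeta(u)-\zeta(v)|\,\|w^{1/2}\delta_v\|$. Then $M(u,v)\le|u-v|+2\ell^2$. If $\kappa$ is small enough, then $\EM\,M(u,v)^2\le Ce^{-c\ell}$ whenever $|u-v|\le\ell$.
\end{lemma}

\pf 1)- The first bound is clear. Suppose that $v$ lies in a cluster of diameter larger than $\ell^2$. Then there is a chain of $N=\lfloor\ell/6\rfloor$ distinct resonant squares, which starts at one of the nine squares around $v$ and has steps of at most three tiles. At least $N/9$ of these squares have disjoint $b^+$. The probability of this event is therefore at most $9\cdot49^N(C\kappa)^{N/9}$, which is $\le Ce^{-c\ell}$ for small $\kappa$.

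2)- Let $b$ be the square containing $v$, and let $|u-v|\le\ell$, so that $u$ lies in $b^+$. If $b$ is resonant, then $\zeta(u)=\zeta(v)$ outside the event of step 1. If $b$ is not resonant, put $\varepsilon=\ell/\beta$ and $\psi=1_{[-\varepsilon,\varepsilon]}(h)\delta_v$. Write $\psi=\psi_{\rm in}+\psi_{\rm out}$, with $\psi_{\rm in}$ the restriction to $b^+$. Then
\[
2\varepsilon\|\psi_{\rm in}\|\le\|h_{b^+}\psi_{\rm in}\|\le\varepsilon\|\psi\|+\|h\|\,\|\psi_{\rm out}\| ,
\]
and so $\|\psi\|\le C\beta\|\psi_{\rm out}\|$. By (\ref{eq-loc}) and $\Theta\le1$, we have $\EM\|\psi_{\rm out}\|^2\le Ce^{-c\ell}$. Finally, $\|w^{1/2}\delta_v\|\le\|\psi\|+e^{-\ell/4}$. Powers of $\ell$ and $\beta$ are absorbed by decreasing $c$.
\epf

\subsection{Guiding Centers}

Choose smooth real functions with $\chi_-^2+\chi_0^2+\chi_+^2=1$ and $\chi_-(E)=\chi_+(-E)$, such that $\chi_+=0$ on $(-\infty,\Delta]$ and $\chi_+=1$ on $[2\Delta,\infty)$. The same letters denote the corresponding functions of $h$. For $\tau>0$ the {\em guiding centers} are
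\begin{equation}\label{eq-g}
g_i=\chi_+q_i\chi_++\chi_-q_i\chi_-+\frac1\tau\int_0^\tau(\chi_0\zeta_i\chi_0)(s)\,ds .
\end{equation}
The index $i$ is dropped when it plays no role. Put $y=q-g$. The velocity of the guiding center is $\dot g=k+k'$, where
\begin{equation}\label{eq-k}
k=k_++k_-,\qquad k_\pm=\chi_\pm\dot q\,\chi_\pm,\qquad
k'=\frac{(\chi_0\zeta\chi_0)(\tau)-\chi_0\zeta\chi_0}{\tau}.
\end{equation}
The same formulas define $g,y,k,k'$ in the box, and $\dot g=k+k'$ holds there exactly. The operators $y,k,k'$ are regular, because $\dot q$ and $q-\sum_a\chi_aq\chi_a=\sum_a\chi_a[\chi_a,q]$ are.

\begin{lemma}\label{le-y}
Uniformly in $\tau$,\quad $\|y\|_2+\|[q_j,y]\|_2+\tau\|k'\|_2\le C\ell^2$.
\end{lemma}

\pf Since $\sum_a\chi_a^2=1$,
\[
-y\,\delta_u=\sum_\pm\chi_\pm\big(q-q(u)\big)\chi_\pm\delta_u
+\frac1\tau\int_0^\tau\chi_0e^{ish}\big(\zeta-q(u)\big)e^{-ish}\chi_0\,\delta_u\,ds .
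\]
The first term decays rapidly by (\ref{eq-decay}). For every $s$, the component $u'$ of the integrand is bounded by $\sum_v\Theta(u',v)(|v-u|+\ell^2)\Theta(v,u)$. By H\"older's inequality, (\ref{eq-loc}) and $\Theta\le1$, this has $L^2(\PM)$ norm at most $C\ell^2e^{-c|u-u'|}$. The bounds on $y$ follow. So does the bound on $k'$, since $\tau k'\delta_u$ is the difference of the integrands at $s=\tau$ and $s=0$.
\epf

\subsection{The Chern Number}

\begin{proposition}\label{pr-chern}
One has
\[
\limsup_{\tau\to\infty}\Big|\,i\Tt\big(f\,[g_1,g_2]\big)-\frac n{2\pi}\Big|\le C\ell^4e^{-\beta\Delta}.
\]
\end{proposition}

\pf 1)- The operator $[g_1,g_2]=-[q_1,y_2]-[y_1,q_2]+[y_1,y_2]$ is regular. By Lemma~\ref{le-y}, $|\Tt(P_E[g_1,g_2])|\le C\ell^4$ for all $E$ and $\tau$. Now $f(h)=\int(-f'(E))P_E\,dE$, and the region $|E|>\Delta$ has weight at most $2e^{-\beta\Delta}$. By dominated convergence it suffices to show that $i\Tt(P_E[g_1,g_2])\to n/2\pi$ for each $|E|\le\Delta$.

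2)- Fix such an $E$, and write $P=P_E$, $A^\circ=[A,P]$ and $\mathsf c(A,B)=\Tt(P[A,B])$. Since $P=\chi_-^2+\chi_0^2P$, the bounds (\ref{eq-loc}) and (\ref{eq-decay}) give $\|q_j^\circ\|_2<\infty$. Let $A$ be one of the $q_j$ or $y_j$. Then $\Tt([A,Py])=0$, in the first case because the diagonal vanishes, and in the second by cyclicity. Hence $\mathsf c(A,y)=-\Tt(A^\circ y)$. On the other hand, $[y^\circ,P]$ is the part of $y$ which is off-diagonal with respect to $P$, and $A^\circ$ is off-diagonal. Therefore
\[
\mathsf c(A^\circ,y^\circ)=\Tt\big(A^\circ[y^\circ,P]\big)=\Tt(A^\circ y)=-\mathsf c(A,y).
\]
Expanding $g_j=q_j-y_j$ gives
\[
\mathsf c(g_1,g_2)=\mathsf c(q_1^\circ,q_2^\circ)-\mathsf c(g_1^\circ,g_2^\circ).
\]
The first term on the right equals $n/(2\pi i)$ by (\ref{eq-chern}). The second is at most $2\|g_1^\circ\|_2\|g_2^\circ\|_2$ in modulus.

3)- The operators $\chi_\pm q\chi_\pm$ commute with $P$, so $g^\circ$ is the average over $s\in[0,\tau]$ of $(\chi_0\zeta^\circ\chi_0)(s)$. Here $\|\zeta^\circ\|_2<\infty$. By the mean ergodic theorem, $g^\circ$ converges in the norm $\|\cdot\|_2$, as $\tau\to\infty$, to an operator which is invariant under the evolution. The limit commutes with $P$ and is off-diagonal with respect to $P$. Hence it vanishes.
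\epf

\section{Dissipative Dynamics}\label{s-diss}

\noindent We now work on the Fock space of the box. Expanding in an eigenbasis of $h$ gives, for one-particle operators $m,m'$,
\begin{equation}\label{eq-quad}
\langle\dG(m),\dG(m')\rangle=\overline{\tr(fm)}\,\tr(fm')+\tr(wm^*wm').
\end{equation}

\subsection{Complete Positivity}

Let $A_\nu$ be the component of $A$ with $[H,A_\nu]=\nu A_\nu$. The following fact is known \cite{Pa,DLL}, and its proof is included for completeness.

\begin{proposition}\label{pr-lind}
Let $L_{uv}=\sum_\nu(1+e^{\beta\nu/2})^{-1}(a_v^*a_u)_\nu$. Then
\[
\DG A=N^*A+AN-\sum_{u,v}\Gamma_{uv}L_{uv}^*AL_{uv},\qquad N+N^*=\sum_{u,v}\Gamma_{uv}L_{uv}^*L_{uv},
\]
for some operator $N$. Thus $\LG$ is a Lindblad operator. It conserves the particle number, and $\LG^*\rho=0$.
\end{proposition}

\pf Write $B=B_{uv}$ and $B_\nu^*=(B_\nu)^*$. For the KMS product, the adjoint of $A\mapsto[B_\nu,A]$ is $A\mapsto e^{-\beta\nu/2}B_\nu^*A-e^{\beta\nu/2}AB_\nu^*$. Insert this in (\ref{eq-form}), and in the second term exchange $u$ and $v$, using $B_{vu}=B_{uv}^*$. The result is
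\[
\DG A=\sum_{u,v}\Gamma_{uv}\sum_{\nu,\nu'}\hat\gamma(\nu-\nu')
\Big(e^{-\beta\nu/2}B_\nu^*[B_{\nu'},A]-e^{-\beta\nu'/2}[B_\nu^*,A]B_{\nu'}\Big).
\]
Now $\hat\gamma(\nu-\nu')(e^{-\beta\nu/2}+e^{-\beta\nu'/2})=e^{-\beta(\nu+\nu')/4}$ and $L_{uv}=\sum_\nu e^{-\beta\nu/4}B_\nu$. This gives the claim with $N=\sum\Gamma_{uv}\hat\gamma(\nu-\nu')e^{-\beta\nu'/2}B_\nu^*B_{\nu'}$. All these operators commute with the particle number. Finally, $A\mapsto\dot A$ is skew-adjoint, so the KMS adjoint of $\LG$ is $\LG^\dagger A=-\dot A-\DG A$. Hence $\TR(\rho\,\LG A)=\langle\LG^\dagger1,A\rangle=0$.
\epf

\subsection{The Kubo Formula}

Put $\tilde A=\int_{-1/2}^{1/2}\rho^sA\rho^{-s}ds$, and
\[
\RG=(\eta-\LG)^{-1},\qquad \SG=-\eta\,\RG\LG .
\]

\begin{proposition}\label{pr-kubo}
$\sigma_{ij}(L,\eta)=\beta|\Lambda|^{-1}\langle\tilde Q_j,\SG Q_i\rangle$.
\end{proposition}

\pf The operator $\LG_F$ is smooth in $F$, the perturbation is integrable at $t=-\infty$, and $e^{t\LG^*}$ is a contraction in trace norm. So the Dyson series converges and gives $\varrho(t)=\rho+e^{\eta t}\sum_jF_j\varrho_j+O(|F|^2)$, with $(\eta-\LG^*)\varrho_j=(\partial_j\LG_F^*)\rho$. Derivatives in $F$ are taken at $F=0$. Differentiating $\LG_F^*\rho_F=0$ shows that the right hand side equals $-\LG^*\partial_j\rho_F$. Hence
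\[
|\Lambda|\sigma_{ij}=\eta\TR(\varrho_jQ_i)=\TR\big(\partial_j\rho_F\;\SG Q_i\big).
\]
By Duhamel's formula, $\partial_j\rho_F=\beta\rho^{1/2}\tilde Q_j\rho^{1/2}-\beta\TR(\rho Q_j)\rho$. The last term does not contribute, since $\LG^*\rho=0$.
\epf

The next lemma bounds the Kubo formula by means of trial observables. Define
\[
\|A\|_\eta^2=\eta\|A\|_\rho^2+\Ee(A),\qquad
\|A\|_{-\eta}=\sup_{\|A'\|_\eta\le1}|\langle A,A'\rangle| ,
\]
and $\mathsf N(G)=\Ee(G)^{1/2}+\|\dot G\|_{-\eta}$.

\begin{lemma}\label{le-trial}
For all observables $G,G',Y,Y'$,
\begin{multline*}
\big|\langle G'+Y',\SG(G+Y)\rangle+\langle G',\dot G\rangle\big|\\
\le2\big(\mathsf N(G')+\sqrt\eta\,\|Y'\|_\rho\big)\big(\mathsf N(G)+\sqrt\eta\,\|Y\|_\rho\big).
\end{multline*}
\end{lemma}

\pf One has $\|\RG A\|_\eta^2=\operatorname{Re}\langle\RG A,A\rangle$. Therefore $\|\RG A\|_\eta\le\|A\|_{-\eta}$ and $\|\eta\RG\|\le1$. By the Cauchy--Schwarz inequality for $\Ee$, $\|\LG G\|_{-\eta}\le\mathsf N(G)$. The same bounds hold for $\LG^\dagger$. It follows that $\|\SG G\|_\rho\le\sqrt\eta\,\mathsf N(G)$ and $\|\SG^\dagger G'\|_\rho\le\sqrt\eta\,\mathsf N(G')$. From $\SG=\eta-\eta^2\RG$ we get $\|\SG\|\le2\eta$. Last, $\SG=-\LG-\LG\RG\LG$ gives
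\[
\langle G',\SG G\rangle+\langle G',\dot G\rangle=\langle G',\DG G\rangle-\langle\LG^\dagger G',\RG\LG G\rangle ,
\]
which is at most $2\mathsf N(G')\mathsf N(G)$ in modulus. Add the four estimates.
\epf

\subsection{Hopping of the Guiding Centers}

\begin{proposition}\label{pr-mott}
Let $G=\dG(g)$, with $g$ given by (\ref{eq-g}) in the box. Then
\[
\limsup_{\tau\to\infty}\ \limsup_{L\to\infty}\ |\Lambda|^{-1}\EM\,\Ee(G)\le C\,\Gamma_0\,e^{-c\ell}.
\]
\end{proposition}

\pf 1)- The KMS norm is invariant under the coherent evolution, and $\gamma$ is even with $\int\gamma=1/2$. By convexity,
\[
\Ee(G)\le\int(\gamma*\gamma)(t)\sum_{u,v}\Gamma_{uv}\big\|[a_v^*a_u,G(t)]\big\|_\rho^2\,dt .
\]
The commutator is $\dG(m)$, with $m=|\delta_v\rangle\langle g(t)\delta_u|-|g(t)\delta_v\rangle\langle\delta_u|$. Here $\tr(fm)=[g(t),f](u,u')|_{u'=v}$. The operator $m$ is unchanged if the number $\zeta(u)$ is subtracted from $g(t)$. Since $\|w\|\le1$, this gives
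\[
\|w^{1/2}mw^{1/2}\|_\HS\le\|w^{1/2}(g(t)-\zeta)\delta_u\|+\|w^{1/2}(g(t)-\zeta)\delta_v\|+M(u,v),
\]
with $M$ computed in the box. By (\ref{eq-quad}), $\Ee(G)$ is thus at most $C\Gamma_0$ times
\begin{equation}\label{eq-three}
\|[g,f]\|_\HS^2+\int(\gamma*\gamma)(t)\,\|w^{1/2}(g(t)-\zeta)\|_\HS^2\,dt+\sum_{u,v}e^{-|u-v|/r}M(u,v)^2 .
\end{equation}

2)- In an eigenbasis of $h$, the entries of $[g,f]$ are, in modulus, those of $k+k'$ times a difference quotient of $f$. An entry of $k$ vanishes unless its two energies are both $\ge\Delta$ or both $\le-\Delta$. Hence
\[
\|[g,f]\|_\HS\le\beta e^{-\beta\Delta}\|k\|_\HS+\beta\|k'\|_\HS .
\]
Here $\|k\|_\HS^2\le C|\Lambda|$, and $k'$ does not contribute in the double limit, by Lemmas~\ref{le-limit} and~\ref{le-y}.

3)- For fixed $\tau$, the operator $g(t)-\zeta$ is regular and its norm grows at most linearly in $t$. By Lemma~\ref{le-limit} and dominated convergence, the last two terms of (\ref{eq-three}), per unit area, can be evaluated in infinite volume. By Lemma~\ref{le-cluster}, the third term then contributes at most $Ce^{-c\ell}$. For the second, expand $(g(t)-\zeta(u))\delta_u$ as in the proof of Lemma~\ref{le-y}. Using $\|w^{1/2}\chi_\pm\|\le e^{-\beta\Delta/4}$, we find
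\[
\|w^{1/2}(g(t)-\zeta)\delta_u\|\le Ce^{-\beta\Delta/4}(\ell^2+|t|)+\sum_vM(u,v)\,\Theta(v,u),
\]
uniformly in $\tau$. The sum has $L^2(\PM)$ norm at most $Ce^{-c\ell}$. Indeed, for $|u-v|\le\ell$ use Lemma~\ref{le-cluster} and $\Theta\le1$, and for $|u-v|>\ell$ use (\ref{eq-loc}) and $M\le|u-v|+2\ell^2$. Since the second moment of $\gamma*\gamma$ is $O(\beta^2)$, the claim follows.
\epf

\section{Relaxation of the activated carriers}\label{s-relax}

\noindent It remains to control $K=\dG(k)$, the current carried by the states far from the Fermi level. The goal of this section is the following estimate. It does not use localization.

\begin{theorem}\label{th-relax}
There are random variables $\Xi,\Xi'\ge0$ such that, for every observable $A$,
\[
|\langle K,A\rangle|\le\Xi\,\Ee(A)^{1/2}+\Xi'\,\|A\|_\rho ,
\]
with $\EM\,\Xi^2\le C\,\Gamma_0^{-1}e^{-\beta\Delta/2}|\Lambda|$ and $\lim_{L\to\infty}\EM\,\Xi'^2=0$.
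\end{theorem}

\noindent It is enough to treat $K_+=\dG(k_+)$. Indeed, the particle-hole automorphism $a_u\mapsto a_u^*$ turns the model into the one with Hamiltonian $-\bar h$. Since $\tr k_-=0$, it turns $\dG(k_-)$ into minus the operator $K_+$ of that model. Note that $k_+$ acts only on the band, because $\dot q$ vanishes on the impurity orbitals.

\subsection{Elementary Moves}

Set $\epsilon_0=\Delta/10$, and call an impurity $\alpha$ a {\em trap} if $0<\epsilon_\alpha<\epsilon_0$. Its annihilation operator is written $c_\alpha$. Let $S$ denote the set of occupied impurities and $e_S$ the corresponding projection. Then
\[
\rho=\rb\sum_S\varpi(S)\,e_S ,
\]
where $\rb$ is the Gibbs state of the band and $\varpi$ is a product probability measure. For a trap $\alpha\notin S$ one has $\varpi(S\cup\alpha)\ge e^{-\beta\epsilon_0}\varpi(S)$.

The norm dual to $\|\cdot\|_\rho$ for the trace is $\|X\|_*=\|\rho^{-1/4}X\rho^{-1/4}\|_\HS$. For operators on the Fock space of the band, $\|\cdot\|_*$ is computed with $\rb$. Let $z=e^{-\beta\hb}$, and let $a(\xi)=\sum_x\overline{\xi(x)}a_x$ for band vectors $\xi$. Then $\rb^sa^*(\xi)=a^*(z^s\xi)\rb^s$ and $a(\xi)\rb^s=\rb^sa(z^s\xi)$. Define
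\[
W(\xi,\xi')=a^*(\xi)\,\rb\,a(\xi'),\qquad W'(\xi,\xi')=a(\xi')a^*(\xi)\,\rb .
\]
The anticommutation relations give the identity on which the recursion rests:
\begin{equation}\label{eq-rec}
W'(\xi,\xi')=\langle\xi',\xi\rangle\,\rb-W(\xi,z\xi').
\end{equation}
Moving the powers of $\rb$ through the field operators gives
\begin{equation}\label{eq-Wnorm}
\begin{split}
\|W(\xi,\xi')\|_*&\le\|z^{-1/4}\xi\|\,\|z^{-1/4}\xi'\|,\\
\|W'(\xi,\xi')\|_*&\le\|z^{-1/4}\xi\|\,\|z^{1/4}\xi'\| .
\end{split}
\end{equation}
We shall use the wave packets $\phi_x=\phi(\hb)\delta_x$, where $\phi(E)=e^{-E^2}\hat\gamma(E)$. They satisfy $\|z^{\pm1/4}\phi_x\|\le1$.

Fix the observable $A$. For an even band operator $W$, put $A_W(S)=\TR(A\,We_S)$.

\begin{lemma}\label{le-moves}
Let $\alpha\ne\alpha'$ be traps. With each sum running over the sets $S$ which avoid the traps named in it,
\begin{align}
&\sum_S\varpi(S)|A_W(S)|^2\le\|W\|_*^2\|A\|_\rho^2,\label{eq-m0}\\
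&\sum_S\varpi(S)\big|A_W(S\cup\alpha')-A_W(S\cup\alpha)\big|^2
\le e^{\beta\epsilon_0}\|W\|_*^2\,\big\|[c_{\alpha'}^*c_\alpha,A]\big\|_\rho^2,\label{eq-m1}\\
&\sum_S\varpi(S)\big|A_{W'(\xi,\phi_x)}(S\cup\alpha)-A_{W(\xi,\phi_x)}(S)\big|^2\notag\\
&\hspace{5cm}\le e^{\beta\epsilon_0}\|z^{-1/4}\xi\|^2\,\big\|[c_\alpha^*a(\phi_x),A]\big\|_\rho^2 .\label{eq-m2}
\end{align}
\end{lemma}

\pf In the three cases take, respectively,
\[
X_S=We_S,\qquad X_S=Wc_\alpha^*e_Sc_{\alpha'},\qquad X_S=a^*(\xi)\rb\,e_Sc_\alpha .
\]
In each case the operators $\rho^{-1/4}X_S\rho^{-1/4}$ are pairwise orthogonal in the Hilbert--Schmidt sense. The quantity $\varpi(S)\|X_S\|_*^2$ is at most $\|W\|_*^2$, $e^{\beta\epsilon_0}\|W\|_*^2$ and $e^{\beta\epsilon_0}\|z^{-1/4}\xi\|^2$, respectively. In the second and third cases,
\begin{align*}
[c_{\alpha'}^*c_\alpha,X_S]&=W\,(e_{S\cup\alpha'}-e_{S\cup\alpha}),\\
[c_\alpha^*a(\phi_x),X_S]&=W'(\xi,\phi_x)\,e_{S\cup\alpha}-W(\xi,\phi_x)\,e_S .
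\end{align*}
Now use $\TR(A[B,X])=\TR([A,B]X)$ and Bessel's inequality.
\epf

The commutators on the right are controlled by the Dirichlet form. Let
\[
D_R(x)^2=\sum_{\alpha\ne\alpha'}\big\|[c_{\alpha'}^*c_\alpha,A]\big\|_\rho^2+\sum_\alpha\big\|[c_\alpha^*a(\phi_x),A]\big\|_\rho^2 ,
\]
where the sums are over the traps within distance $R+2$ of $x$.

\begin{lemma}\label{le-D}
$\sum_{x\in\Lambda}D_R(x)^2\le C\beta\,\Gamma_0^{-1}e^{\beta\epsilon_0/2+CR}\,\Ee(A)$.
\end{lemma}

\pf For two traps, $B_{\alpha\alpha'}(t)=e^{i\nu t}\hat\gamma(\nu)c_{\alpha'}^*c_\alpha$ with $|\nu|\le\epsilon_0$, and $\hat\gamma(\nu)\ge e^{-\beta\epsilon_0/4}/2$. For a band orbital $x$ and a trap $\alpha$,
\[
B_{x\alpha}(t)=c_\alpha^*\,a\big(e^{it(\hb-\epsilon_\alpha)}\hat\gamma(\hb-\epsilon_\alpha)\delta_x\big).
\]
Hence $c_\alpha^*a(\phi_x)=\int\overline{\theta(t)}B_{x\alpha}(t)\,dt$, where $\theta$ is defined by
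\[
\int\theta(t)e^{i\nu t}dt=e^{-(\nu+\epsilon_\alpha)^2}\frac{\cosh(\beta\nu/4)}{\cosh(\beta(\nu+\epsilon_\alpha)/4)} .
\]
On the strip $|\operatorname{Im}\nu|\le\pi/\beta$, the fraction is analytic and bounded by $\sqrt2\,e^{\beta\epsilon_0/4}$. Plancherel's theorem on the two boundary lines gives $\int|\theta|^2\gamma^{-1}dt\le C\beta e^{\beta\epsilon_0/2}$.

By the Cauchy--Schwarz inequality, each term of $D_R(x)^2$ is therefore at most $C\beta e^{\beta\epsilon_0/2}$ times the corresponding integral in (\ref{eq-form}). The weight of this integral is at least $\Gamma_0e^{-(2R+4)/r}$, and it is used for at most $(2R+5)^2$ sites $x$.
\epf

\subsection{Filling the Traps}

Let $\Gg$ be the set of configurations $S$ which leave at least $L$ traps empty. For each $x\in\Lambda$, order the traps by their distance to $x$, breaking ties in a fixed way. For $S\in\Gg$ and $0\le m\le L$, let $U_m^x(S)$ consist of the first $m$ empty traps. Define
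\[
\Psi_m^x(W)=\sum_{S\in\Gg}\varpi(S)\,A_W\big(S\cup U_m^x(S)\big).
\]
This is the average of $A$ after $m$ extra electrons have been stored near $x$. Note that $\Psi_0^x$ does not depend on $x$.

\begin{lemma}\label{le-fill}
For $1\le m\le L$ there are numbers $d_m(x)\ge0$, and random variables $Z_m(x)$ and $\Xi_m$ which do not depend on $A$, such that for all neighboring sites $x,x'\in\Lambda$:
\begin{itemize}
\item[(i)] $|\Psi_m^x(W)-\Psi_m^{x'}(W)|\le\|W\|_*\,d_m(x)$;
\item[(ii)] $|\Psi_m^x(W'(\xi,\phi_x))-\Psi_{m-1}^x(W(\xi,\phi_x))|\le\|z^{-1/4}\xi\|\,d_m(x)$;
\item[(iii)] $|\Psi_m^x(W)|\le Z_m(x)\|W\|_*\|A\|_\rho$, with $\EM\,Z_m(x)^2\le(Ce^{\beta\epsilon_0})^m$;
\item[(iv)] $\sum_xd_m(x)\le\Xi_m\,\Ee(A)^{1/2}$, with $\EM\,\Xi_m^2\le\beta\Gamma_0^{-1}|\Lambda|\,(Ce^{2\beta\epsilon_0})^m$.
\end{itemize}
\end{lemma}

\pf 1)- Split the sum over $S\in\Gg$ according to the distance $R$ from $x$ to the $m$-th empty trap. Let $\varpi_{m,R}(x)$ be the total weight of the part with a given $R$. In this part, both $U_m^x(S)$ and $U_m^{x'}(S)$ lie within distance $R+2$ of $x$. Let $\Nn_{m,R}=\sum_{j\le m}\binom{(2R+5)^2}{j}$, and put
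\[
Z_{m,R}(x)^2=m\,e^{\beta\epsilon_0m}\Nn_{m,R}\,\varpi_{m,R}(x),\qquad
d_m(x)=\sum_{R\ge0}Z_{m,R}(x)D_R(x),
\]
and $Z_m(x)=\sum_RZ_{m,R}(x)$.

2)- The set $U_m^x(S)$ can be turned into $U_m^{x'}(S)$ by at most $m$ hops, each from a trap of the first set to a trap of the second. Each hop produces a difference of the kind appearing in (\ref{eq-m1}), with a background $S'$ consisting of $S$ and $m-1$ extra electrons. Thus $\varpi(S)\le e^{\beta\epsilon_0(m-1)}\varpi(S')$. For given $R$, a given background and a given hop arise from at most $\Nn_{m,R}$ sets $S$. The Cauchy--Schwarz inequality and (\ref{eq-m1}) bound the part $R$ of the left hand side of (i) by $\|W\|_*Z_{m,R}(x)D_R(x)$. This proves (i).

The same count proves (ii), using (\ref{eq-m2}) with the background $S\cup U_{m-1}^x(S)$ and with $\alpha$ the $m$-th empty trap. It also proves the first inequality of (iii), using (\ref{eq-m0}).

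3)- Under the joint law of the disorder and of $S$, the sites carry an empty trap independently. They do so with probability at least some $p_0>0$ which does not depend on $\beta$, since a trap is empty with probability at least $1/2$. Hence
\begin{equation}\label{eq-chern2}
\text{Prob}\{\text{$N$ given sites carry fewer than $m$ empty traps}\}\le e^{m-p_0N/2},
\end{equation}
by the exponential Chebyshev inequality. For $R\le2L$, at least $R^2$ sites of $\Lambda$ are at distance less than $R$ from $x$, and larger $R$ do not occur. So $\EM\,\varpi_{m,R}(x)\le e^{m-p_0R^2/2}$. With $\lambda=p_0/32$,
\[
\Nn_{m,R}\le\lambda^{-m}(1+\lambda)^{(2R+5)^2}\le C^me^{p_0R^2/4}.
\]
Therefore $\EM\,Z_{m,R}(x)^2\le(Ce^{\beta\epsilon_0})^me^{-p_0R^2/4}$, and Minkowski's inequality completes (iii). By the Cauchy--Schwarz inequality in $x$ and Lemma~\ref{le-D}, the first inequality of (iv) holds with
\[
\Xi_m=\sum_{R\ge0}\Big(C\beta\,\Gamma_0^{-1}e^{\beta\epsilon_0/2+CR}\sum_xZ_{m,R}(x)^2\Big)^{1/2}.
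\]
The second follows from Minkowski's inequality again.
\epf

\subsection{The Capture Cascade}

\noindent{\bf Proof of Theorem~\ref{th-relax}: } We write $h$ for $\hb$, and set $d_0=0$, $\Xi_0=0$ and $\beta_m=\beta(m+1)$. For $o,x\in\Lambda$, let $[o,x]$ be a shortest nearest neighbor path from $o$ to $x$. For every site $x'$,
\begin{equation}\label{eq-paths}
\sum_{o,x\,:\,x'\in[o,x]}(1+|o-x|)^{-5}\le C ,
\end{equation}
because $O(R^3)$ such pairs have $|o-x|=R\ge1$.

1)- {\em The source.} For $o\in\Lambda$ let
\[
\xi_o=z^{1/2}\chi_+\delta_o,\qquad \xi'_{o,m}=z^{m+1/2}\chi_+\dot q\,\delta_o,\qquad
\Sigma_m=\sum_o\Psi_m^o\big(W(\xi_o,\xi'_{o,m})\big).
\]
Since $\chi_+$ is supported in $[\Delta,\infty)$, we have $\|z^{-1/4}\xi_o\|\le e^{-\beta\Delta/4}$, and by (\ref{eq-Wnorm}),
\begin{equation}\label{eq-small}
\|W(\xi_o,\xi'_{o,m})\|_*\le Ce^{-\beta\Delta(m+1/2)} .
\end{equation}
From $k_+=\sum_o|\chi_+\delta_o\rangle\langle\chi_+\dot q\,\delta_o|$ it follows that $\rb^{1/2}K_+\rb^{1/2}=\sum_oW(\xi_o,\xi'_{o,0})$. Thus $\langle K_+,A\rangle$ differs from $\Sigma_0$ only by the configurations outside $\Gg$. By (\ref{eq-m0}),
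\begin{equation}\label{eq-start}
|\langle K_+,A\rangle-\Sigma_0|\le C|\Lambda|\,\varpi(\Gg^c)^{1/2}\|A\|_\rho ,
\end{equation}
and $\EM\,\varpi(\Gg^c)\le e^{L-p_0|\Lambda|/2}$ by (\ref{eq-chern2}).

2)- {\em One capture.} Let $0\le m<L$. Expand $\xi'_{o,m}=\sum_x\lambda_{o,m}(x)\phi_x$. The coefficients are $\lambda_{o,m}=\psi_m(h)\dot q\,\delta_o$, with
\[
\psi_m(E)=2\cosh(\beta E/4)\,e^{E^2}e^{-\beta(m+1/2)E}\chi_+(E).
\]
By (\ref{eq-decay}),
\[
|\lambda_{o,m}(x)|\le C\beta_m^C\,e^{-\beta\Delta(m+1/4)}(1+|o-x|)^{-5}.
\]
For each $x$, pass from $\Psi_m^o(W(\xi_o,\phi_x))$ to $\Psi_{m+1}^o(W'(\xi_o,\phi_x))$ in three stages. First move the base point from $o$ to $x$ along $[o,x]$, by Lemma~\ref{le-fill}(i). Then capture the electron, by (ii). Then move the base point back to $o$, by (i) at level $m+1$. By (\ref{eq-Wnorm}), the total error is at most
\[
2e^{-\beta\Delta/4}\sum_{x'\in[o,x]}\big(d_m(x')+d_{m+1}(x')\big).
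\]
Sum over $x$ with the coefficients $\overline{\lambda_{o,m}(x)}$, and then over $o$. Using (\ref{eq-rec}), (\ref{eq-paths}) and $z\xi'_{o,m}=\xi'_{o,m+1}$, we obtain
\begin{multline}\label{eq-step}
\Big|\Sigma_m+\Sigma_{m+1}-\sum_ot_m(o)\,\Psi_{m+1}^o(\rb)\Big|\\
\le C\beta_m^C\,e^{-\beta\Delta(m+1/2)}\sum_x\big(d_m(x)+d_{m+1}(x)\big),
\end{multline}
where $t_m(o)=\langle\xi'_{o,m},\xi_o\rangle=(\dot q\,\chi_+^2z^{m+1})(o,o)$.

3)- {\em The term $t_m$ is a divergence.} Let $\Phi$ be a smooth function, supported in a fixed compact interval, which coincides with $\int_{-\infty}^E\chi_+^2(E')e^{-\beta_mE'}dE'$ near the spectrum. It can be chosen with $\|\Phi\|_{C^8}\le C\beta_m^Ce^{-\beta_m\Delta}$. Write $\Phi(E)=\int\check\Phi(t)e^{itE}dt$. Then
\begin{align*}
\dot q\,\Phi'(h)&=i\int\check\Phi(t)\int_0^t\dot q\,e^{ith}\,ds\,dt,\\
i[\Phi(h),q]&=i\int\check\Phi(t)\int_0^te^{ish}\dot q\,e^{i(t-s)h}\,ds\,dt .
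\end{align*}
The diagonal of the first operator is $t_m$, and the diagonal of the second vanishes. Subtracting,
\[
t_m(o)=i\int\check\Phi(t)\int_0^t\big[\dot q\,e^{i(t-s)h},e^{ish}\big](o,o)\,ds\,dt .
\]
For any two matrices, $[X,Y](o,o)=\sum_x\big(X(o,x)Y(x,o)-X(x,o)Y(o,x)\big)$, and the summand is antisymmetric in $(o,x)$. Hence $t_m(o)=\sum_xJ_m(o,x)$ with $J_m$ antisymmetric, and by (\ref{eq-decay}),
\[
|J_m(o,x)|\le C\beta_m^Ce^{-\beta_m\Delta}(1+|o-x|)^{-5}.
\]
Consequently
\[
\sum_ot_m(o)\Psi_{m+1}^o(\rb)=\frac12\sum_{o,x}J_m(o,x)\big(\Psi_{m+1}^o(\rb)-\Psi_{m+1}^x(\rb)\big).
\]
Since $\|\rb\|_*=1$, Lemma~\ref{le-fill}(i) and (\ref{eq-paths}) show that this is also bounded by the right hand side of (\ref{eq-step}).

4)- {\em Summation.} We have $|\Sigma_0|\le\sum_{m<L}|\Sigma_m+\Sigma_{m+1}|+|\Sigma_L|$. By steps 2 and 3 and Lemma~\ref{le-fill}(iv), the sum is at most $\Xi\,\Ee(A)^{1/2}$, with
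\[
\Xi=C\sum_{m<L}\beta_m^C\,e^{-\beta\Delta(m+1/2)}\,(\Xi_m+\Xi_{m+1}).
\]
As $\epsilon_0=\Delta/10$ and $\beta$ is large,
\[
(\EM\,\Xi^2)^{1/2}\le\Big(\frac{|\Lambda|}{\Gamma_0}\Big)^{1/2}\sum_{m\ge0}\beta_m^C\big(Ce^{-2\beta\Delta/5}\big)^{m+1}
\le C\Big(\frac{|\Lambda|}{\Gamma_0}\Big)^{1/2}e^{-\beta\Delta/4}.
\]
By (\ref{eq-small}) and Lemma~\ref{le-fill}(iii), $|\Sigma_L|\le Ce^{-\beta\Delta L}\sum_oZ_L(o)\,\|A\|_\rho$. Together with (\ref{eq-start}), this gives
\[
\Xi'=C|\Lambda|\,\varpi(\Gg^c)^{1/2}+Ce^{-\beta\Delta L}\sum_oZ_L(o),
\]
whose $L^2(\PM)$ norm is exponentially small in $L$.
\epf

\section{The accuracy of the plateau}

\noindent The preceding estimates can now be combined.

\begin{theorem}\label{th-main}
Consider the model of Subsection~\ref{ss-model}, with impurity density $p>0$ and the mobility gap condition (\ref{eq-loc}). Let $n$ be the integer (\ref{eq-chern}), and
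\[
\sigma^0=\frac n{2\pi}\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
There are constants $\beta_0,c,C>0$ such that, for all $\beta\ge\beta_0$, all $\Gamma_0>0$ and $i,j\in\{1,2\}$, the conductivity (\ref{eq-sigma}) satisfies
\[
\limsup_{\eta\downarrow0}\ \limsup_{L\to\infty}\
\EM\,\big|\sigma_{ij}(L,\eta)-\sigma^0_{ij}\big|
\le C\Big(\Gamma_0\,e^{-c\beta^{1/3}}+\Gamma_0^{-1}e^{-\beta\Delta/3}\Big).
\]
\end{theorem}

\begin{rem}
At fixed $\Gamma_0$, the Hall conductivity thus becomes exactly quantized as the temperature tends to zero, however strong the dissipation is. Both the error and the direct conductivity obey Mott's bound. The impurity band enters only through Theorem~\ref{th-relax}. We do not know whether that estimate holds for $p=0$.
\end{rem}

\pf Take $\tau=1/\eta$ and $G_i=\dG(g_i)$. Write $\overline{\lim}$ for the double upper limit in the statement.

1)- {\em The dissipative terms.} The operator $\SG$ and its adjoint vanish on constants. So in Proposition~\ref{pr-kubo} we may replace $Q_i$ by $G_i+Y_i$ and $\tilde Q_j$ by $G_j+Y_j'$, where $Y_i$ and $Y_j'$ are $Q_i-G_i$ and $\tilde Q_j-G_j$ minus their means in $\rho$. The map $A\mapsto\tilde A$ multiplies $A_\nu$ by $s(\nu)=\sinh(\beta\nu/2)/(\beta\nu/2)$, and
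\begin{equation}\label{eq-sinh}
|s(\nu)-1|\le\beta|\nu|\,e^{\beta|\nu|/2}.
\end{equation}
Hence (\ref{eq-quad}) gives
\[
\|Y_i\|_\rho\le\|y_i\|_\HS,\qquad \|Y_j'\|_\rho\le\|y_j\|_\HS+\beta e^{C\beta}\|\dot q_j\|_\HS .
\]
By Lemmas~\ref{le-limit} and~\ref{le-y}, $\overline{\lim}\ \eta|\Lambda|^{-1}\EM\big(\|Y_i\|_\rho^2+\|Y_j'\|_\rho^2\big)=0$.

Next, $\dot G=K+\dG(k')$. Since $k'$ is a commutator with $h$, $\tr(fk')=0$. By Theorem~\ref{th-relax} and (\ref{eq-quad}),
\[
\|\dot G\|_{-\eta}\le\Xi+\eta^{-1/2}\big(\Xi'+\|k'\|_\HS\big).
\]
The term $\Xi'$ disappears as $L\to\infty$, and $\eta^{-1}\|k'\|_2^2\le C\ell^4\eta$ by Lemma~\ref{le-y}. With Proposition~\ref{pr-mott}, this yields
\[
\overline{\lim}\ |\Lambda|^{-1}\EM\,\mathsf N(G_i)^2\le C\big(\Gamma_0e^{-c\ell}+\Gamma_0^{-1}e^{-\beta\Delta/2}\big).
\]
Lemma~\ref{le-trial} then shows that
\begin{equation}\label{eq-final}
\overline{\lim}\ \EM\,\Big|\sigma_{ij}+\frac\beta{|\Lambda|}\langle G_j,\dot G_i\rangle\Big|
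\le C\beta\big(\Gamma_0e^{-c\ell}+\Gamma_0^{-1}e^{-\beta\Delta/2}\big).
\end{equation}

2)- {\em The Hall term.} Since $\frac d{ds}(\rho^{1-s}G_i\rho^s)=\beta\rho^{1-s}[H,G_i]\rho^s$,
\begin{align*}
-\beta\langle\tilde G_j,\dot G_i\rangle&=-\beta\int_0^1\TR\big(G_j\rho^{1-s}\dot G_i\rho^s\big)\,ds\\
&=i\TR\big(\rho\,[G_i,G_j]\big)=i\tr\big(f\,[g_i,g_j]\big).
\end{align*}
This vanishes for $i=j$. For $i\ne j$, Lemma~\ref{le-limit} and Proposition~\ref{pr-chern} apply. In both cases,
\[
\overline{\lim}\ \EM\,\Big|\sigma^0_{ij}+\frac\beta{|\Lambda|}\langle\tilde G_j,\dot G_i\rangle\Big|\le C\ell^4e^{-\beta\Delta}.
\]

It remains to compare $\tilde G_j$ with $G_j$. Evaluate $\langle\tilde G_j-G_j,\dot G_i\rangle$ by (\ref{eq-quad}) in an eigenbasis of $h$. By (\ref{eq-sinh}), the term with energies $E,E'$ is at most $\beta\,w(E)w(E')e^{\beta|E-E'|/2}$ times the product of the moduli of the entries of $\dot g_j$ and $\dot g_i$. The factor $w(E)w(E')e^{\beta|E-E'|/2}$ is always at most $1$. It is at most $e^{-\beta\Delta}$ wherever an entry of $k_i$ or $k_j$ is nonzero. Hence
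\[
|\langle\tilde G_j-G_j,\dot G_i\rangle|\le\beta\big(e^{-\beta\Delta/2}\|k_j\|_\HS+\|k_j'\|_\HS\big)\big(e^{-\beta\Delta/2}\|k_i\|_\HS+\|k_i'\|_\HS\big),
\]
and so $\overline{\lim}\ \beta|\Lambda|^{-1}\EM|\langle\tilde G_j-G_j,\dot G_i\rangle|\le C\beta^2e^{-\beta\Delta}$.

3)- The errors of step 2 add up to at most $C\beta^2e^{-\beta\Delta}$. For large $\beta$ this is smaller than the geometric mean of the two terms on the right hand side of (\ref{eq-final}), hence smaller than their sum. Since $\ell=\lfloor(\kappa\beta)^{1/3}\rfloor$, the theorem follows after decreasing $c$.
\epf

\end{document}
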